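\documentclass[12pt]{article}

\title{The absolute gradings on orbit sets and Seiberg-Witten solutions for volume-preserving flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\;{:=}\;}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\op}{\operatorname}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\CZ}{\op{CZ}}
\newcommand{\SF}{\op{sf}}
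\newcommand{\cs}{\op{cs}}

\begin{document}

\maketitle

\begin{abstract}
Let $\omega$ be a closed $2$-form without zeros on a closed oriented $3$-manifold. Suppose that solutions of the Seiberg-Witten equations, perturbed by large multiples of $\omega$, concentrate along a nondegenerate orbit set. We show that if the metric is suitably chosen along the multiply covered orbits, then the solutions and the orbit set have the same absolute grading by homotopy classes of oriented $2$-plane fields. Cristofaro-Gardiner proved this for Taubes' solutions on a contact manifold. It follows that the Lee-Taubes isomorphism between periodic Floer homology and Seiberg-Witten Floer cohomology preserves the absolute gradings. We also show that for every nondegenerate stable Hamiltonian structure, the number of admissible orbit sets in each absolute grading is at least the dimension of the Seiberg-Witten Floer cohomology in that grading.
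\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $Y$ is a closed connected oriented $3$-manifold and $\omega$ is a closed $2$-form on $Y$ with no zeros. The kernel of $\omega$ is an oriented line field. Its integral curves are the flow lines of a nonsingular volume-preserving vector field, and every such vector field arises in this way. An {\em orbit set} is a finite set $\Theta=\{(\gamma_i,m_i)\}$ of distinct embedded closed flow lines with positive integer multiplicities. We call $\Theta$ {\em nondegenerate} if, for $1\le k\le m_i$, the linearized return map of the $k$-fold cover $\gamma_i^k$ has no eigenvalue $1$. We call $\Theta$ {\em admissible} if $m_i=1$ whenever $\gamma_i$ is hyperbolic. The form $\omega$ is {\em nondegenerate} if all of its orbit sets are.

A pair $(\lambda,\omega)$ is a {\em stable Hamiltonian structure} if $\lambda$ is a $1$-form with $\lambda\wedge\omega>0$ and $d\lambda=f\omega$ for some function $f$. A contact form gives an example with $f=1$, and the mapping torus of an area-preserving surface diffeomorphism gives one with $f=0$. In these two cases the admissible orbit sets generate the chain complexes of embedded contact homology (ECH) and of periodic Floer homology (PFH). Taubes \cite{taubes} and Lee and Taubes \cite{lt} identified these homologies with versions of the Seiberg-Witten Floer cohomology of Kronheimer and Mrowka \cite{km}. Both proofs perturb the Seiberg-Witten equations by $r\omega$, and match each generator $\Theta$ with a solution that converges to $\Theta$ as $r\to\infty$.

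Hutchings \cite{ir} assigned a homotopy class $I(\Theta)$ of oriented $2$-plane fields to each orbit set of a nondegenerate stable Hamiltonian structure. His definition makes sense for a nondegenerate orbit set of any $\omega$. Kronheimer and Mrowka assigned such a class $I_{SW}(\fc)$ to each nondegenerate solution $\fc$. Cristofaro-Gardiner \cite{cg} proved Hutchings' conjecture that Taubes' isomorphism preserves these gradings. His proof attaches a symplectic cap to the contact manifold and applies an index computation of Taubes. Ramos \cite{ramos} later proved the analogous statement for the isomorphism between ECH and Heegaard Floer homology. Outside of the contact case, the comparison theorems in \cite{lt,klt} concern the relative gradings; see also \cite{chen} for cobordisms between mapping tori.

Our main theorem says that the two gradings agree for every $\omega$, however the solutions were obtained. Convergence is defined in \S\ref{sec:estimates}. Adapted metrics are defined in \S\ref{sec:adapted}, and they exist for every nondegenerate orbit set.

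\begin{theorem}
\label{thm:main}
Let $\Theta=\{(\gamma_i,m_i)\}$ be a nondegenerate orbit set of $\omega$, and let $g$ be a metric that is adapted to $\gamma_i$ whenever $m_i>1$. Let $\fc_n$ be solutions of the Seiberg-Witten equations \eqref{eqn:sw}, with $r=r_n\to\infty$, that converge to $\Theta$. Then:
\begin{itemize}
\item[(a)] $\Theta$ is admissible.
\item[(b)] For large $n$, the solution $\fc_n$ is nondegenerate and $I_{SW}(\fc_n)=I(\Theta)$.
\item[(c)] If $\fc_n'$ solve the same equations and also converge to $\Theta$, then $\fc_n'$ is gauge equivalent to $\fc_n$ for large $n$.
\end{itemize}
\end{theorem}

The proof is three-dimensional apart from one short lemma, and uses neither the theorem of \cite{cg} nor Taubes' index computation. It recovers the main theorem of \cite{cg}, and it gives the corresponding result for mapping tori:

\begin{theorem}
\label{thm:pfh}
The Lee-Taubes isomorphism between periodic Floer homology and Seiberg-Witten Floer cohomology preserves the absolute gradings by homotopy classes of oriented $2$-plane fields.
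\end{theorem}

For a general stable Hamiltonian structure the function $f$ can change sign, and we know of no comparison with Seiberg-Witten Floer cohomology in the literature. (The proof of the Weinstein conjecture in this setting, for manifolds other than torus bundles \cite{ht}, proceeds by reduction to the contact case.) Let $j$ be a homotopy class of oriented $2$-plane fields. Write $HM^j(Y,\omega)$ for the Floer cohomology in grading $j$ of the equations perturbed by $r\omega$ with $r$ large. The coefficients are in a Novikov field $\Lambda$ over $\Z/2$, see \S\ref{sec:levels}; if $[\omega]$ is a multiple of $c_1(j)$ then $\Lambda=\Z/2$. When $\omega=d\eta$ and $c_1(j)$ is torsion, a flavor must be chosen. We take $\widehat{HM}$ if $\int_Y\eta\wedge\omega>0$ and $\check{HM}$ if $\int_Y\eta\wedge\omega<0$, and we allow both if the integral vanishes.

\begin{theorem}
\label{thm:shs}
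Let $(\lambda,\omega)$ be a nondegenerate stable Hamiltonian structure. Then for every $j$,
\[
\#\{\text{admissible orbit sets }\Theta\text{ with }I(\Theta)=j\}\;\ge\;\dim_\Lambda HM^j(Y,\omega).
\]
\end{theorem}

One would like to upgrade this inequality to a graded isomorphism with a homology defined by holomorphic curves. We do not prove this. In particular, we do not compare instantons with curves, and we do not construct a solution from each orbit set.

\section{Orbit sets}

\subsection{Adapted metrics}
\label{sec:adapted}

The statement of Theorem~\ref{thm:main} depends only on the conformal class of $g$, see \S\ref{sec:equations}. We therefore rescale $g$ so that $|\omega|=1$. Let $v$ be the unit vector field dual to $*\omega$. It is divergence free. Let $\xi=v^\perp$, regarded as a complex line bundle.

Let $\gamma$ be a flow line, parametrized by arc length $t$, and let $\tau$ be a unitary trivialization of $\xi$ along $\gamma$. The exponential map gives coordinates $(t,z)$ near $\gamma$, with $z\in\C$, in which
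\begin{equation}
\label{eqn:S}
v=\big(1+O(|z|),\;S(t)z+O(|z|^2)\big),\qquad S(t)z=i\nu(t)z+\mu(t)\bar z.
\end{equation}
Here $\nu$ is real, because $v$ is divergence free. The linearized flow is $z'=Sz$.

\begin{definition}
The metric is {\em adapted} to an elliptic orbit if the linearized flow along it is conformal, that is, $\mu=0$. It is {\em adapted} to a hyperbolic orbit if the stable and unstable lines are orthogonal and the linearized flow expands the unstable line at a positive rate everywhere. Thus $\nu=0$ and $\mu>0$ in a suitable trivialization over the double cover.
\end{definition}

These are conditions on the conformal structure of the normal bundle of $\gamma$. They can be met along any finite set of orbits whose double covers are nondegenerate.

\subsection{The absolute grading of an orbit set}
\label{sec:orbitgrading}

We recall the definition from \cite[\S 3]{ir}. Choose a trivialization $\tau$ over each $\gamma_i$, and replace $\gamma_i$ by $m_i$ copies that are parallel with respect to $\tau$. Modify $v$ in a thin tube around each copy. The new vector field has negative $v$-component inside a smaller concentric tube and positive $v$-component outside it. On the boundary of the smaller tube, at polar angle $\vartheta$, it equals $e^{-i\vartheta}\in\xi$. Let $P_\tau(\Theta)$ be the homotopy class of the orthogonal plane field. Our braids have writhe zero, so Hutchings' formula reads
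\begin{equation}
\label{eqn:I}
I(\Theta)\eqdef P_\tau(\Theta)+\CZ_\tau(\Theta),\qquad \CZ_\tau(\Theta)\eqdef\sum_i\sum_{k=1}^{m_i}\CZ_\tau(\gamma_i^k),
\end{equation}
where $\CZ_\tau$ is the Conley-Zehnder index. The class $I(\Theta)$ is independent of $\tau$.

We write $\SF$ for the spectral flow of a path of self-adjoint Fredholm operators. Eigenvalues crossing zero upwards count positively, and those that vanish at an endpoint count with weight $1/2$. If $\gamma$ is nondegenerate, then the spectral flow from $i\frac{d}{dt}$ to $i(\frac{d}{dt}-S)$, acting on periodic functions, is $\CZ_\tau(\gamma)$; see \cite{rs}.

\section{Seiberg-Witten theory}

\subsection{Spinors and plane fields}
\label{sec:spinors}

We use the conventions of \cite{km}. Let $(\bS,\rho)$ be a spin$^c$ structure. For a spinor $\Psi$, let $q(\Psi)=\Psi^\dagger\rho(\cdot)\Psi$, an imaginary $1$-form. For a spin$^c$ connection $A$, let $D_A$ be the Dirac operator and let $F_A$ be half the curvature of $\det\bS$.

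A unit vector field $v$ splits $\bS=E\oplus(E\otimes\xi)$. In an oriented orthonormal frame $(e_0=v,e_1,e_2)$,
\[
\rho(v)=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\rho(e_1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\rho(e_2)=\begin{pmatrix}0&i\\i&0\end{pmatrix},
\]
and so
\begin{equation}
\label{eqn:q}
-iq(\alpha,\beta)=(|\alpha|^2-|\beta|^2,\;2i\bar\alpha\beta)\in\R\oplus\C.
\end{equation}
Spin$^c$ connections $A$ correspond to unitary connections $B$ on $E$ by the rule
\begin{equation}
\label{eqn:B}
D_A(\alpha,0)=\big(i\nabla^B_v\alpha+\tfrac i2(\op{div}v)\alpha,\;(\nabla^B_1+i\nabla^B_2)\alpha\big).
\end{equation}
The difference $F_A-F_B$ depends only on $(g,v)$. We identify an imaginary $1$-form $i(x_1e^1+x_2e^2)$ on $\xi$ with the complex number $x_1+ix_2$.

A nowhere zero spinor $\varphi$ determines a plane field, cooriented by $-iq(\varphi)$. Denote its homotopy class by $[\varphi]$. The $\Z$-action on these classes is such that $[\varphi']=[\varphi]+k$ if a generic homotopy from $\varphi$ to $\varphi'$ has $k$ zeros on $[0,1]\times Y$, counted with sign.

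\begin{lemma}
\label{lem:P}
Suppose $\alpha$ vanishes only on the $\gamma_i$, and is a positive multiple of $z^{m_i}$ in a trivialization of $E$ near $\gamma_i$. Suppose $\beta$ is supported in these neighborhoods, where it is a nonnegative function of $|z|$ with $\beta(0)>0$. Then $[(\alpha,\beta)]=P_\tau(\Theta)$.
\end{lemma}

\begin{proof}
Perturb $z^{m_i}$, independently of $t$, to have simple zeros $z_1,\dots,z_{m_i}$ close to $0$. Then shrink the support of $\beta$ to small tubes around these. Near $z_k$, the vector field \eqref{eqn:q} has $\xi$-component $c_k\,\overline{(z-z_k)}$ to first order, with $c_k\neq0$ constant. Up to homotopy, this is the modification in \S\ref{sec:orbitgrading}.
\end{proof}

\begin{remark}
Our $\Z$-action is the one used in \cite{ir,cg}. The sign can be read off from the fact that \eqref{eqn:I} is independent of $\tau$. Adding a positive twist to $\tau$ along an orbit of multiplicity $m$ lowers $\CZ_\tau(\Theta)$ by $m(m+1)$. It also makes $\beta/\alpha$ wind $m+1$ more times along the orbit, and the corresponding homotopy has $m(m+1)$ positive zeros.
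\end{remark}

\subsection{The equations and their Hessian}
\label{sec:equations}

We consider the following equations for a configuration $\fc=(A,\Psi)$:
\begin{equation}
\label{eqn:sw}
*F_A=\tfrac12q(\Psi)-i*(r\omega+\sigma),\qquad D_A\Psi=0.
\end{equation}
Here $\sigma$ is a closed $2$-form. It may vary with $r$, but stays in a fixed $C^\infty$-bounded set.

The extended Hessian at a configuration $\fc$ is the self-adjoint operator on sections $u=(a,\phi,\eta)$ of $\V=iT^*Y\oplus i\R\oplus\bS$ given by
\[
L_\fc=L_A+N_\Psi,\qquad L_A(a,\phi,\eta)=(*da-d\phi,\,-d^*a,\,D_A\eta).
\]
Here $N_\Psi$ is the sum of the bundle map $(a,\phi)\mapsto(\rho(a)+\phi)\Psi$ and its adjoint. We call $\fc$ {\em nondegenerate} if $L_\fc$ is invertible.

Write $L_A=\sum_j\kappa(e_j)\nabla_j$. The Clifford relations show that $N_\Psi^2=|\Psi|^2$, and that $N_\Psi$ anticommutes with each $\kappa(e_j)$. With $\|\cdot\|$ denoting the $L^2$ norm, we therefore have
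\begin{align}
\label{eqn:square}
\|L_\fc u\|^2&=\|L_Au\|^2+\int|\Psi|^2|u|^2+2\op{Re}\int\sum_j\big\langle\rho(e_j)(\rho(a)+\phi)\nabla_j\Psi,\eta\big\rangle,\\
\label{eqn:weitz}
\|L_Au\|^2&=\|\nabla u\|^2-\int\langle\rho(*F_A)\eta,\eta\rangle+O(\|u\|^2).
\end{align}
In particular, for a universal constant $C$,
\begin{equation}
\label{eqn:lower}
\|L_\fc u\|^2\ge\int\big(|\Psi|^2-C|\nabla\Psi|\big)|u|^2.
\end{equation}
Localization by means of such identities is familiar from Taubes' work and from \cite{kmcontact}.

If $(A,\Psi)$ solves \eqref{eqn:sw} for $g$, then $(A,e^{-h}\Psi)$ solves it for $e^{2h}g$. At a solution, the kernel of $L_\fc$ is the sum of the space of infinitesimal deformations modulo gauge and the Lie algebra of the stabilizer. Its dimension is thus conformally invariant, and a conformal deformation produces no spectral flow.

\subsection{The absolute grading of a configuration}

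Let $X$ be a compact connected spin$^c$ $4$-manifold with oriented boundary $Y$. For a nondegenerate configuration $\fc$, let $\op{ind}(X,\fc)$ be the index of the linearized, gauge-fixed Seiberg-Witten operator on $X$ with a cylindrical end, on which the operator is $\frac{d}{ds}+L_\fc$. For a nowhere zero spinor $\varphi$ on $Y$, let $e(X,\varphi)$ be the relative Euler number of $S^+$. On a closed manifold the index equals the Euler number of $S^+$, so the integer $\op{ind}(X,\fc)-e(X,\varphi)$ is independent of $X$. Define
\[
I_{SW}(\fc)\eqdef[\varphi]+\op{ind}(X,\fc)-e(X,\varphi).
\]
For irreducible solutions this is the grading of \cite[\S 28]{km}, see \cite[\S 3.4]{cg}. By additivity of the index, along any path of metrics and configurations with nondegenerate ends,
\begin{equation}
\label{eqn:additive}
I_{SW}(\fc_1)=I_{SW}(\fc_0)+\SF(L_{\fc_s}).
\end{equation}

\begin{lemma}
\label{lem:large}
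If $\varphi$ is nowhere zero and $T$ is large, then $\fc=(A,T\varphi)$ is nondegenerate and $\op{ind}(X,\fc)=e(X,\varphi)$. In particular, $I_{SW}(\fc)=[\varphi]$.
\end{lemma}

\begin{proof}
Nondegeneracy follows from \eqref{eqn:lower}. Connected sum with the spin manifolds $S^1\times S^3$ and $S^2\times S^2$ changes $e(X,\varphi)$ by $+1$ and $-1$ respectively. So we may assume that $e(X,\varphi)=0$. Then $\varphi$ extends to a nowhere zero section $\Phi$ of $S^+$, constant along the end. The linearized operator at $T\Phi$ has the form $\mathbb D+TN$, with $N$ a bundle isomorphism. At each point, $N$ and the symbol of $\mathbb D$ are isomorphic to $N_\varphi$ and the symbol of $\frac{d}{ds}+L_A$, up to scaling $N$. Hence $\mathbb D^*N+N^*\mathbb D$ and $\mathbb DN^*+N\mathbb D^*$ have order zero. It follows that $\|(\mathbb D+TN)u\|^2\ge(cT^2-CT)\|u\|^2$, and likewise for the adjoint. So the index is zero.
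\end{proof}

\section{Taubes' solutions}

\subsection{Estimates and convergence}
\label{sec:estimates}

Put $\eps=(2r)^{-1/2}$ and $\psi=\eps\Psi=(\alpha,\beta)$. Define the {\em energy}
\[
\mc E(\fc)\eqdef\eps^{-2}\int_Y\big|1-|\alpha|^2\big|.
\]
The following estimates are due to Taubes, see \cite[Lem.\ 3.1]{ergodic}. We recall the proof, which does not need $\omega$ to be exact. The constants are uniform over compact families of $(g,\omega)$.

\begin{lemma}
\label{lem:apriori}
For large $r$, every solution of \eqref{eqn:sw} satisfies
\begin{gather*}
|\psi|^2\le1+C\eps^2,\qquad|\nabla^k\alpha|\le C_k\eps^{-k},\qquad|\nabla^k\beta|\le C_k\eps^{1-k}\quad(k\ge0),\\
\|\nabla\psi\|^2+\eps^{-2}\|\beta\|^2+\eps^2\|F_A\|^2\le C(1+\mc E).
\end{gather*}
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula gives
\[
\nabla^*\nabla\psi+\tfrac12\eps^{-2}\big((|\psi|^2-1)\alpha,(|\psi|^2+1)\beta\big)=O(1)\psi.
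\]
The maximum principle bounds $|\psi|$, and elliptic regularity on balls of radius $\eps$ gives $|\nabla^k\psi|\le C_k\eps^{-k}$. The second component then reads $\nabla^*\nabla\beta+\frac12\eps^{-2}(1+|\psi|^2)\beta=O(\eps^{-1})$, with each derivative of the right side costing a factor $\eps^{-1}$. The same two tools now give the bounds on $\beta$. For the last line, pair the displayed equation with $\psi$, integrate, and use \eqref{eqn:sw}.
\end{proof}

In components, \eqref{eqn:sw} now gives
\begin{equation}
\label{eqn:components}
\begin{aligned}
(\nabla_1+i\nabla_2)\alpha&=O(1),&\quad iF_B(e_1,e_2)&=\tfrac12\eps^{-2}(1-|\alpha|^2)+O(1),\\
i\nabla_v\alpha&=(\nabla_1-i\nabla_2)\beta+O(\eps),&\iota_vF_B&=\eps^{-2}\bar\alpha\beta+O(1).
\end{aligned}
\end{equation}
In particular $\nabla_v\alpha$ and $\eps\,\iota_vF_B$ are bounded, and remain so after applying any power of $\eps\nabla$.

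\begin{definition}
\label{def:converge}
Solutions $\fc_n$ with $r_n\to\infty$ {\em converge to} $\Theta$ if their energies are bounded, the zero set of $\alpha_n$ eventually lies in any given neighborhood of $\bigcup_i\gamma_i$, and the algebraic number of zeros of $\alpha_n$ on a small disk transverse to $\gamma_i$ is eventually $m_i$.
\end{definition}

\subsection{Vortices}
\label{sec:vortices}

On $\C$, with coordinate $w=w_1+iw_2$, write $\partial=\nabla_1-i\nabla_2$ and $\dbar=\nabla_1+i\nabla_2$. The vortex equations for a connection $B$ and a section $\alpha$ are
\begin{equation}
\label{eqn:vortex}
\dbar\alpha=0,\qquad iF_{12}=\tfrac12(1-|\alpha|^2).
\end{equation}
We use the following facts from \cite[Ch.\ III]{jt} and \cite{taubes}. Suppose that $|\alpha|\le1$ and $\int(1-|\alpha|^2)<\infty$. Then this integral is $4\pi m$, where $m$ is the number of zeros of $\alpha$ with multiplicity, and $\|\nabla\alpha\|^2\le2\pi m$. We call $(B,\alpha)$ an {\em $m$-vortex}. It is determined up to gauge by its zeros, and $1-|\alpha|^2$ and $\nabla\alpha$ decay exponentially away from them. The {\em symmetric} $m$-vortex has all of its zeros at the origin. We always take it in the gauge where $\alpha$ is $w^m$ times a positive radial function. The operator
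\[
\mc D(x,\eta)=(\partial x-i\bar\alpha\eta,\;\dbar\eta+ix\alpha)
\]
from $L^2_1$ to $L^2$ is surjective. Its kernel $K$ has complex dimension $m$ and consists of exponentially decaying sections. The adjoint is $\mc D^*(p,\zeta)=(-\dbar p-i\bar\alpha\zeta,\;i\alpha p-\partial\zeta)$. We write $\Pi$ for the orthogonal projection onto $K$.

\subsection{The isomorphisms of Taubes and Lee-Taubes}
\label{sec:known}

We need only the following features of the constructions in \cite{taubes} and \cite[\S\S 2--3]{lt}. Fix a bound on the action or the degree of the orbit sets.

\begin{itemize}
\item[(i)] One first deforms the contact form, or the surface diffeomorphism, together with the almost complex structure. The orbit sets within the bound stay fixed and nondegenerate, and this identifies the chain complexes. At the end of the deformation, $\mu=0$ along the elliptic orbits involved.
\item[(ii)] For large $r$, the chain map sends each admissible orbit set $\Theta$ to a solution $\fc_\Theta(r)$ of equations of the form \eqref{eqn:sw}, up to a unit in the coefficients. These solutions are built from vortices along the orbits, and converge to $\Theta$ as $r\to\infty$.
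\end{itemize}

\section{Proof of the grading theorems}

We first stretch the directions normal to the flow by $\eps^{-1}$ and pass to a limit. The limit is a path of vortices, as in \cite{salamon,taubes}. We then show that the limit controls the small eigenvalues of the Hessian. This reduces the computation of the grading to a model on $S^1\times\C$, where a reflection symmetry determines the spectral flow. We often drop the subscript $n$.

\subsection{The limit along a flow line}

Let $\fc_n$ be solutions of bounded energy with $r_n\to\infty$, and let $p_n\to p$ in $Y$. Pull back by the coordinates of \S\ref{sec:adapted} along the flow line through $p_n$, and put $z=\eps w$ and $b=\beta/\eps$. On compact subsets of $\R\times\C$, the vector fields $v$ and $\eps e_j$ converge to
\[
W\eqdef\partial_t+S(t)w\qquad\text{and}\qquad\partial/\partial w_j.
\]

\begin{lemma}
\label{lem:limit}
After passing to a subsequence and changing gauge, $\alpha,B_1,B_2$ converge locally uniformly, and $B_t,b$ converge weak-$*$ in $L^\infty_{loc}$, along with all of their $w$-derivatives. In the limit, $b$ is bounded, and there is an $m\ge0$ such that every slice $\{t\}\times\C$ is an $m$-vortex. On almost every slice,
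\begin{gather}
\label{eqn:adiabatic}
\iota_WF=\bar\alpha b,\qquad i\nabla_W\alpha=\partial b,\\
\label{eqn:b}
\big(\nabla^*\nabla+\tfrac12(1+|\alpha|^2)\big)b=-i\mu\,\partial\alpha.
\end{gather}
Along a fixed closed orbit, the same holds on $S^1\times\C$.
\end{lemma}

\begin{proof}
Choose a gauge in which $B_t$ is a bounded constant along $w=0$, and extend it by radial parallel transport. By Lemma~\ref{lem:apriori} and \eqref{eqn:components}, the curvature, $\alpha$, $\nabla_t\alpha$ and $b$ are locally bounded along with their $w$-derivatives. Hence so are $B$, $\partial_tB_1$, $\partial_tB_2$ and $\partial_t\alpha$. This gives the convergence, with $\alpha,B_1,B_2$ Lipschitz in $t$ and $|\alpha|\le1$. The equations \eqref{eqn:components} are linear in the weakly convergent terms, and become \eqref{eqn:vortex} and \eqref{eqn:adiabatic}.

Now apply $\nabla_W$ to $\dbar\alpha=0$. As vector fields, $[W,\dbar]=-\mu\partial+i\nu\dbar$. So we get $-i\dbar\partial b+i|\alpha|^2b-\mu\partial\alpha=0$. Since $-\dbar\partial=\nabla^*\nabla+iF_{12}$, this is \eqref{eqn:b}.

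There is a $t_0>0$ such that the coordinates are injective over time intervals of length $t_0$. The energy bound thus shows that $m(t)=\frac1{4\pi}\int_\C(1-|\alpha|^2)$ is locally integrable. By \eqref{eqn:b} and the maximum principle, on almost every slice $b$ decays exponentially and $\|b\|^2\le Cm(t)$. Let $\chi_R$ be a cutoff function on $\C$ at scale $R$. The Bianchi identity $\mc L_WF=d\,\iota_WF$ and \eqref{eqn:adiabatic} give
\[
\Big|\frac d{dt}\int_\C\chi_R\,iF_{12}\Big|\le C\int_{|w|\ge R}(1-|\alpha|^2)+C\|b\|_{L^2(|w|\ge R)}.
\]
Integrating in $t$ and letting $R\to\infty$ shows that $m(t)$ is constant.
\end{proof}

Part (a) of the next lemma is essentially Taubes' convergence theorem \cite{weinstein,ergodic}, see also \cite{ept}.

\begin{lemma}
\label{lem:concentration}
Let $\fc_n$ be solutions of bounded energy with $r_n\to\infty$, for any metric.
\begin{itemize}
\item[(a)] If $\omega$ is nondegenerate, then a subsequence converges to an orbit set.
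\item[(b)] If $\fc_n$ converges to a nondegenerate orbit set $\Theta$ and $\op{dist}(p_n,\bigcup_i\gamma_i)/\eps_n\to\infty$, then $|\alpha_n(p_n)|\to1$ and $\eps_n|\nabla\alpha_n(p_n)|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to subsequences freely, and begin with two observations.

First, suppose $|\alpha_n(p_n)|$ stays away from $1$. Then $m\ge1$ in Lemma~\ref{lem:limit}, so every slice of the limit has a zero of positive degree. Hence whenever the flow line through $p_n$ crosses a fixed transverse disk at a bounded time, $\alpha_n$ has a zero on that disk within $O(\eps)$ of the crossing.

Second, consider sequences of zeros on a small transverse disk $D$ whose mutual distances, divided by $\eps$, tend to infinity. Each gives a limit with $m\ge1$, which uses energy at least a fixed multiple of $m$. So there is a maximal collection of such sequences, and every zero on $D$ lies within $O(\eps)$ of one of them. We call them clusters. If the zeros stay away from $\partial D$, then their algebraic number is the sum of the vortex numbers of the clusters.

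(a) Let $p_n\to p$ be zeros, and fix $T$ with $4\pi T>\sup_n\mc E(\fc_n)$. Each slice of the limit has $\int(1-|\alpha|^2)\ge4\pi$. So for some $R$, the coordinates fail to be injective on $[0,T]\times\{|w|\le R\}$ for all large $n$. They are injective over intervals of length $t_0$, so $p$ lies on a closed orbit of length at most $T$. There are finitely many such orbits. We may assume that each is either approached by zeros or has a neighborhood free of zeros. By the two observations, those of the first kind have positive and bounded multiplicities.

(b) Suppose $|\alpha_n(p_n)|$ stays away from $1$. By the first observation, $p_n$ approaches some $\gamma_i$. Let $D$ be a disk transverse to $\gamma_i$, with return map $\Phi$. There are at most $m_i$ clusters on $D$, and each of the first $m_i+1$ crossings of $D$ by the flow line through $p_n$ is within $O(\eps)$ of one. So some crossing $z_n\to0$ satisfies $|\Phi^k(z_n)-z_n|=O(\eps)$ with $1\le k\le m_i$. Nondegeneracy gives $|z_n|=O(\eps)$, so $\op{dist}(p_n,\gamma_i)=O(\eps)$, a contradiction. Thus $|\alpha_n(p_n)|\to1$. The same holds at all points within $O(\eps)$ of $p_n$, so the limiting vortex is trivial and $\eps\nabla\alpha_n(p_n)\to0$.
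\end{proof}

\subsection{The limit along a closed orbit}

For the rest of this section, assume the hypotheses of Theorem~\ref{thm:main}. Fix $(\gamma,m)\in\Theta$ and consider a limit on $S^1\times\C$ along $\gamma$. By Lemma~\ref{lem:concentration}(b), its slices are $m$-vortices whose zeros lie in a bounded set.

\begin{lemma}
\label{lem:symmetric}
If $\gamma$ is hyperbolic then $m=1$. In all cases, every slice has all of its zeros at $w=0$.
\end{lemma}

The corresponding statements for Taubes' vortex loops are in \cite{taubes}. We give a direct proof.

\begin{proof}
Note that \eqref{eqn:b} has at most one bounded solution on each slice.

Suppose $m=1$. In the symmetric gauge centered at the zero of $\alpha$, the function $\partial\alpha$ is radial, and hence so is $b$. Thus $\nabla_W\alpha=-i\partial b$ vanishes at the zero. The zero is therefore a periodic solution of $w'=Sw$, so it is $w=0$.

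Suppose $\mu=0$. Then $b=0$, so $\nabla_W\alpha=0$ and the zeros move by the linearized flow. The return map is a rotation that does not have order at most $m$. So a zero other than $w=0$ would have more than $m$ distinct images, which is impossible.

It remains to exclude a hyperbolic orbit with $m>1$. Work on the double cover, where $\nu=0$ and $\mu>0$. Put $X=\mu\bar w$ and $\zeta=b-\frac i2X\alpha$. By \eqref{eqn:vortex}, on a slice $\iota_XF=-\frac i2(1-|\alpha|^2)X$ and $\nabla_X\alpha=\frac12X\partial\alpha$. Subtracting these from \eqref{eqn:adiabatic} gives
\[
x\eqdef\iota_{\partial_t}F=\bar\alpha\zeta+\tfrac i2\mu\bar w,\qquad\eta\eqdef\nabla_t\alpha=-i\partial\zeta.
\]
Both $x$ and $\eta$ decay exponentially. Differentiating $\dbar\alpha=0$ in $t$ gives $\dbar\eta+ix\alpha=0$, so integration by parts gives $\int|\eta|^2=-\int\bar x\bar\alpha\zeta$. By this and the Bianchi identity,
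\[
\int_\C\big(|x|^2+|\eta|^2\big)=\frac\mu2\op{Re}\int_\C i\bar x\bar w=\frac\mu4\,\frac d{dt}\int_\C\op{Re}(w^2)\,iF_{12}.
\]
The last integral is periodic in $t$, so $x=\eta=0$. Then $\bar\alpha\zeta=-\frac i2\mu\bar w$, with $\zeta$ smooth on almost every slice. So $\alpha$ has at most one zero, and that zero is simple. This contradicts $m>1$.
\end{proof}

\subsection{The small eigenvalues of the Hessian}

We need to deform both the solution and the geometry. Fix coordinates $(t,z)$ near each $\gamma_i$. A {\em background} is a metric and a unit vector field $v$, not necessarily divergence free, such that along each $\gamma_i$ the coordinate frame is orthonormal and $v=\partial_t$.

\begin{definition}
\label{def:standard}
Let $\eps_n\to0$, and take a $C^\infty$-convergent sequence of backgrounds. Configurations $(A_n,\eps_n^{-1}(\alpha_n,\beta_n))$ form a {\em standard sequence} if:
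\begin{itemize}
\item[(S1)] $\alpha$, $\eps\nabla\alpha$, $\nabla_v\alpha$, $\beta/\eps$, $\eps^2F_B$ and $\eps\,\iota_vF_B$ are uniformly bounded.
\item[(S2)] $\eps(\nabla_1+i\nabla_2)\alpha$ and $\eps^2iF_B(e_1,e_2)-\frac12(1-|\alpha|^2)$ tend to zero uniformly. Also, $|\alpha|\to1$ and $\eps\nabla\alpha\to0$ along any sequence of points as in Lemma~\ref{lem:concentration}(b).
\item[(S3)] In the coordinates $(t,w)$ near $\gamma_i$, and in some gauge, $(B_1,B_2,\alpha)$ converges locally uniformly to the symmetric $m_i$-vortex, while $B_t$ and $b=\beta/\eps$ converge weak-$*$ in $L^\infty_{loc}$.
\end{itemize}
\end{definition}

By (S1), the limits of $B_t$ and $b$ are bounded on $S^1\times\C$. Split $\V=\V_0\oplus\V_1$, where
\[
\V_0=i\xi^*\oplus E,\qquad\V_1=i\R e^0\oplus i\R\oplus(E\otimes\xi).
\]
In the coordinates $(t,w)$, the blocks of $\eps L_{\fc_n}$ that map $\V_0\to\V_1$ and $\V_1\to\V_0$ converge to $\mc D$ and $\mc D^*$. The block of $L_{\fc_n}$ that maps $\V_0\to\V_0$ converges, weakly in its coefficients, to a symmetric operator $P$. It is the sum of $i\partial_t$ and a first order operator in $w$ whose coefficients grow at most linearly. When $\op{div}v=0$,
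\begin{equation}
\label{eqn:Pop}
P(x,\eta)=i\big(\mc L_Wx-b\bar\eta,\;\nabla_W\eta-b\bar x\big),\qquad\mc L_Wx=Wx-i\nu x+\mu\bar x.
\end{equation}
Indeed, for a section $a$ of $i\xi^*$, the $\xi^*$-component of $*da$ is the Lie derivative $\mc L_va$ rotated by a right angle. The term $i\nabla_W\eta$ comes from \eqref{eqn:B}, and the terms with $b$ come from $N_{(0,b)}$.

For each $i$, define the {\em reduced operator} on functions $S^1\to K$ by
\[
\mc A\eqdef\Pi P=i\tfrac d{dt}+G(t).
\]
Here $G(t)$ is a bounded family of symmetric real endomorphisms of $K$.

Given other such families $M(t)$, one for each $i$, define a bounded symmetric operator on $L^2(Y;\V)$ by $M_n=\chi\Pi M\Pi\chi$. Here $\chi(z)$ is a fixed cutoff function, equal to $1$ near $z=0$, and $\Pi$ acts on each slice in the variable $w=z/\eps_n$. Sections over the tubes are identified isometrically with functions of $(t,z)$, using an orthonormal frame and the square root of the volume density.

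\begin{proposition}
\label{prop:gap}
Let $\fc_n$ be a standard sequence, and suppose that $\mc A+M$ is invertible for each $i$. Then there is a $c>0$ such that $\|(L_{\fc_n}+M_n)u\|\ge c\|u\|$ for all $u$ and all large $n$.
\end{proposition}

\begin{proof}
Suppose instead that $\|u_n\|=1$ and $(L_{\fc_n}+M_n)u_n\to0$ along a subsequence. Write $u=u^0+u^1$ according to the splitting of $\V$, and put $\|u\|_*=\|\nabla u\|+\eps^{-1}\|u\|$.

{\em Step 1.\/} Use the connection on $\V$ induced by $B$ and by the projection of the Levi-Civita connection to $\R v\oplus\xi$. It preserves the splitting and makes $\kappa$ parallel. Put
\[
L_v=\kappa(v)\nabla_v,\qquad L_\xi=\kappa(e_1)\nabla_1+\kappa(e_2)\nabla_2+\eps^{-1}N_{(\alpha,0)},\qquad L'=L_v+L_\xi.
\]
Then $L_v$ preserves the summands and $L_\xi$ exchanges them. The operator $L'$ differs by uniformly bounded operators from $L_{\fc_n}+M_n$, and from the Hessian at $(A,\eps^{-1}(\alpha,0))$. So $\|L'u_n\|\le C$, and we can estimate $L'$ using \eqref{eqn:square} and \eqref{eqn:weitz}. This first gives $\|u_n\|_*\le C\eps^{-1}$. We claim next that for large $n$,
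\begin{equation}
\label{eqn:coercive}
\|L'u\|\ge c\|u\|_*
\end{equation}
in two cases: when $u$ vanishes on $\{|w|\le R\}$ for a large fixed $R$, and when $u$ is a section of $\V_1$.

The first case follows from (S1) and (S2). In the second case, the curvature term in \eqref{eqn:weitz} is $\int iF_A(e_1,e_2)|\eta|^2$. Also $\rho(a)+\phi$ is diagonal, so the only derivative of $\alpha$ in the last term of \eqref{eqn:square} is $(\nabla_1+i\nabla_2)\alpha$. By (S2),
\[
\|L'u\|^2\ge\|\nabla u\|^2+\tfrac12\eps^{-2}\|\alpha u\|^2-o(1)\|u\|_*^2.
\]
Since $|\alpha|\ge\frac12$ outside tubes of radius $O(\eps)$, the Poincar\'e inequality for $|u|$ gives \eqref{eqn:coercive}.

{\em Step 2.\/} The endomorphism $\kappa(v)$ anticommutes with $L_\xi$, so $L_vL_\xi+L_\xi L_v=\kappa(v)[\nabla_v,L_\xi]$. This commutator has first order, with bounded symbol. Its zeroth order part involves the configuration only through $\iota_vF_B$ and $\eps^{-1}\nabla_v\alpha$, and so is $O(\eps^{-1})$. The operators $L_v$ and $L_\xi$ are symmetric up to bounded terms. Therefore
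\[
|\langle L'u^0,L'u^1\rangle|=|\langle L_vu^0,L_\xi u^1\rangle+\langle L_\xi u^0,L_vu^1\rangle|\le C\|u^0\|\,\|u^1\|_*.
\]
Hence $c^2\|u_n^1\|_*^2\le\|L'u_n^1\|^2\le\langle L'u_n,L'u_n^1\rangle+C\|u_n^1\|_*$, and so $\|u_n^1\|_*\le C$. The $\V_0$-component of $L'u_n$ then shows that $\|\nabla_vu_n^0\|\le C$.

{\em Step 3.\/} Apply \eqref{eqn:coercive} to $u_n$ times a cutoff function at scale $R\eps$. This shows that the norm of $u_n$ outside $\{|w|\le2R\}$ is at most $C(\eps+R^{-1})$. Now pass to the coordinates $(t,w)$, multiplying $u_n$ by $\eps$ to preserve its norm. By Steps 1 and 2, $u_n^0$ is bounded in $L^2_{1,loc}$ and $u_n^1/\eps$ is bounded in $L^2$. So along a subsequence, $u_n^0\to u^0$ strongly and $u_n^1/\eps\to u'$ weakly, with $u^0\ne0$ for some $i$. The two components of the equation give
\[
\mc Du^0=0,\qquad Pu^0+\Pi M\Pi u^0+\mc D^*u'=0.
\]
The first says that $u^0$ takes values in $K$. Pairing the second with $K$-valued functions, which decay exponentially in $w$, gives $(\mc A+M)u^0=0$. This is a contradiction.
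\end{proof}

\begin{lemma}
\label{lem:reduced}
Every subsequence of the solutions in Theorem~\ref{thm:main} has a standard subsequence. Its reduced operator at $(\gamma,m)$ is conjugate, by a constant complex linear isomorphism $K\simeq\C^m$, to
\[
\bigoplus_{k=1}^m i\Big(\frac d{dt}-kS(t)\Big).
\]
In particular it is invertible, and the spectral flow from $i\frac d{dt}$ to $\mc A$ is $\sum_{k=1}^m\CZ_\tau(\gamma^k)$.
\end{lemma}

\begin{proof}
Conditions (S1) and (S2) follow from Lemma~\ref{lem:apriori}, \eqref{eqn:components} and Lemma~\ref{lem:concentration}. By Lemma~\ref{lem:symmetric}, the limit in Lemma~\ref{lem:limit} differs from the symmetric vortex by a Lipschitz gauge transformation that depends only on $t$. Undoing it, after smoothing at scale $\eps$, gives (S3).

Suppose $m=1$. Let $X(t)$ be a local solution of $X'=SX$, regarded as a vector field that is constant on each slice. Then $[W,X]=0$. The section
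\[
u=(\iota_XF,\nabla_X\alpha)=X(t)\,u_1,\qquad u_1=\big(-\tfrac i2(1-|\alpha|^2),\,\tfrac12\partial\alpha\big),
\]
takes values in $K=\C u_1$. Differentiating \eqref{eqn:adiabatic} along $X$ and using \eqref{eqn:Pop} gives
\[
Pu+\mc D^*\big(F(X,W),\nabla_Xb\big)=0.
\]
So $\mc A(Xu_1)=0$ for every such $X$, which forces $\mc A=i(\frac d{dt}-S)$.

Suppose $m>1$. Then $S=i\nu$ and $b=0$, so $\iota_WF=0$ and $\nabla_W\alpha=0$. Parallel transport along $W$ thus identifies the slices by rotations, and $P$ preserves $K$-valued functions. For $(x,\eta)\in K$, the function $h=\eta/\alpha$ satisfies $\dbar h=-ix$ and $\partial\dbar h=|\alpha|^2h$ away from $0$. So $h$ is the sum of a smooth function and a polar part $\sum_{k=1}^mc_kw^{-k}$. If the polar part vanishes, then $h=0$ by the maximum principle. Hence $(c_1,\dots,c_m)$ are linear coordinates on $K$. The operator $P$ acts on $h$ as $iW$, and so it acts on $c_k$ as $i(\frac d{dt}-ik\nu)$. Finally, the path generated by $ik\nu$ has the same total rotation as the linearized flow along $\gamma^k$.
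\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Lemma~\ref{lem:symmetric}. For (b) and (c) it is enough to argue along a subsequence of any given subsequence, so assume that $\fc_n$ is standard. By Proposition~\ref{prop:gap} and Lemma~\ref{lem:reduced}, $\fc_n$ is nondegenerate for large $n$.

{\em Step 1.\/} We compare $\fc_n$ with a model $(B^0,\alpha^0,\beta^0=0)$ on a line bundle $E^0$. Near $\gamma_i$, the model is the symmetric $m_i$-vortex in the variable $z/\eps$, with $B^0_t=0$. At a small fixed distance from $\gamma_i$ the vortex is exponentially close to a flat connection with a parallel unit section. We cut it off there, independently of $t$, and extend it trivially over the rest of $Y$. The model is a standard sequence for every background.

Identify $E$ with $E^0$ on $\{|w|\le2\}$ using the gauge of (S3). Outside $\{|w|\le1\}$, identify them by matching $\alpha/|\alpha|$ with $\alpha^0/|\alpha^0|$. In the latter identification,
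\[
B-B^0=i\op{Im}(\nabla\alpha/\alpha)-i\op{Im}(\nabla^0\alpha^0/\alpha^0).
\]
On the overlap, the two identifications differ by a phase that tends to zero along with its $w$-derivatives and has bounded $t$-derivative. Patching them, we arrange that
\begin{equation}
\label{eqn:close}
\alpha-\alpha^0\to0,\qquad\eps(B-B^0)\to0,\qquad(B-B^0)(v)=O(1),
\end{equation}
uniformly on $Y$. By Lemma~\ref{lem:apriori}, all derivatives of $\alpha-\alpha^0$ and $B-B^0$ are bounded in the metric $\eps^{-2}g$.

{\em Step 2.\/} Move along the straight line from $\fc_n$ to the model. Then, keeping $(B^0,\alpha^0)$ fixed, deform the background until it is Euclidean with $v=\partial_t$ on a fixed union $U$ of tubes around the $\gamma_i$. We take the cutoffs in the model and in $M_n$ to occur in smaller tubes $U_0$. Call the resulting path $\fc_n^s$, for $s\in[0,1]$.

By \eqref{eqn:close}, $\fc_n^{s_n}$ is a standard sequence whenever $s_n\to s$. Its reduced operator $i\frac d{dt}+G^s$ depends continuously on $s$, and $G^1=0$. Put $M^s=G^0-G^s$. By Proposition~\ref{prop:gap} and compactness of $[0,1]$, the operators $L_{\fc_n^s}+M^s_n$ have uniformly bounded inverses for all $s$ and all large $n$.

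We continue with a second path $L_s$, $s\in[0,1]$, starting from $L_0=L_{\fc^1_n}+M^1_n$. First turn off $M_n^1$. Then move the spinor linearly to $\eps^{-1}\varphi$, where $\varphi=(\alpha^0,\beta^1(|w|))$ for a fixed bump function $\beta^1$. Finally, scale the spinor up to $T\eps^{-1}\varphi$. We have $|\varphi|\ge c$ and $|\nabla\varphi|\le C\eps^{-1}$. So by \eqref{eqn:lower} we can choose $T$, independently of $n$, so that the Hessian has a uniformly bounded inverse for this and all larger $T$. By Lemmas~\ref{lem:P} and \ref{lem:large}, the final configuration has grading $P_\tau(\Theta)$. Homotopy invariance of spectral flow and \eqref{eqn:additive} now give
\begin{equation}
\label{eqn:reduction}
P_\tau(\Theta)=I_{SW}(\fc_n)+\SF(L_s).
\end{equation}

{\em Step 3.\/} The same formulas define self-adjoint Fredholm operators $\tilde L_s$ on a disjoint union of copies of $S^1\times\C$, which agree with $L_s$ over $U$. We compute their spectral flow. The Hessian of the exact symmetric vortex is
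\[
L_{vor}=\kappa(\partial_t)\partial_t+\eps^{-1}\begin{pmatrix}0&\mc D^*\\\mc D&0\end{pmatrix},
\]
and the two terms anticommute. So $L_{vor}$ acts as $i\frac d{dt}$ on $K$-valued functions, and is bounded below in absolute value by $c\eps^{-1}$ on their orthogonal complement. The operator $\tilde L_0$ differs from $L_{vor}+\Pi G^0\Pi$ by $o(1)$ in norm. It therefore has a uniformly bounded inverse, and by Lemma~\ref{lem:reduced} the spectral flow from $\tilde L_0$ to $L_{vor}$ is $-\CZ_\tau(\Theta)$.

The path from $L_{vor}$ to $\tilde L_1$ consists of Hessians of configurations that are independent of $t$ and have $B_t=0$. Each of these anticommutes with the isometry
\[
u(t,z)\mapsto\kappa(\partial_t)\,u(-t,z),
\]
because $\kappa(\partial_t)$ anticommutes with $\kappa(e_1)$, $\kappa(e_2)$ and $N_\Psi$. So the spectral flow of this path equals its own negative. Thus $\SF(\tilde L_s)=-\CZ_\tau(\Theta)$.

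{\em Step 4.\/} We show that $\SF(L_s)=\SF(\tilde L_s)$, by a form of the excision principle \cite{gl}. Choose tubes $U_0\Subset U_1\Subset U$. Applying \eqref{eqn:lower} to $u$ times a cutoff function that vanishes on $U_0$ gives
\[
\|u\|_{L^2(Y\setminus U_1)}\le C\eps(\|L_su\|+\|u\|),
\]
and likewise for $\tilde L_s$. Let $\chi_1$ be a cutoff function supported in $U$ and equal to $1$ on $U_1$. For $y\in[0,1]$, put
\[
\mathbb L_{s,y}=\begin{pmatrix}L_s&y\chi_1\\y\chi_1&-\tilde L_s\end{pmatrix}.
\]
The cross term in $\mathbb L_{s,y}^2$ is a bounded bundle map supported where $d\chi_1\neq0$. So
\[
\|\mathbb L_{s,y}u\|^2\ge(1-C\eps^2)\|\mathbb L_{s,0}u\|^2+(y^2-C\eps^2)\|u\|^2.
\]
For large $n$, it follows that $\mathbb L_{s,y}$ is invertible when $y=1$, and also when $s\in\{0,1\}$. The spectral flow along the remaining side of the square is therefore zero, as required. With \eqref{eqn:reduction} and Step 3, this gives $I_{SW}(\fc_n)=P_\tau(\Theta)+\CZ_\tau(\Theta)$, which proves (b).

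{\em Step 5.\/} To prove (c), apply Step 1 to both sequences, and write $A'=A+ia$. Work in the metric $\eps^{-2}g$. Then $a$ and $\psi'-\psi$ tend to zero with all derivatives. Let $\Delta=d^*d$. Since $|\psi|\ge\frac12$ outside tubes of bounded radius, the maximum principle and Schauder estimates show that $\Delta+|\psi|^2$ has a uniformly bounded inverse on $C^0$ and on H\"older spaces. By the implicit function theorem, the equation
\[
\Delta h+\op{Im}(e^{ih}\psi^\dagger\psi')=d^*a
\]
has a solution $h$ that tends to zero with all derivatives. After applying the gauge transformation $e^{ih}$ to $\fc_n'$, we have $d^*a=\op{Im}(\psi^\dagger\psi')$. This is the gauge condition in $L_{\bar\fc}$, where $\bar\fc=\frac12(\fc_n+\fc_n')$. Since \eqref{eqn:sw} is quadratic, it follows that $L_{\bar\fc}(\fc_n'-\fc_n)=0$.

We must check that $a(v)$ is still bounded. Let $\hat v=\eps v$, a unit vector field whose derivatives are $O(\eps)$. By \eqref{eqn:components}, for both solutions $\nabla_{\hat v}\psi$ and $\iota_{\hat v}F_A$ are $O(\eps)$, along with their derivatives. Hence
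\[
(d^*da)(\hat v)=O(\eps),\qquad(dd^*a)(\hat v)=-\op{Re}(\psi^\dagger\psi')\,a(\hat v)+O(\eps).
\]
Adding these gives $(\Delta+\op{Re}(\psi^\dagger\psi'))(a(\hat v))=O(\eps)$, so $a(v)=O(1)$.

Thus, along a subsequence, $\fc_n$, $\fc_n'$ and $\bar\fc$ are standard in a common gauge. The limits of $b$ and $B_t$ are the same for $\fc_n$ and $\fc_n'$, since they are determined by \eqref{eqn:b} and \eqref{eqn:adiabatic}. So $\bar\fc$ has the same reduced operators as $\fc_n$. By Proposition~\ref{prop:gap}, $L_{\bar\fc}$ is invertible for large $n$, and hence $\fc_n'=\fc_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfh}]
The deformation in \S\ref{sec:known}(i) changes neither term in \eqref{eqn:I}. In an admissible orbit set only elliptic orbits have $m_i>1$, and after the deformation the metric is adapted to these. So Theorem~\ref{thm:main}(b) applies to the solutions in \S\ref{sec:known}(ii), and $I_{SW}(\fc_\Theta(r))=I(\Theta)$ for large $r$. The small perturbations used to define the differential do not change the grading of a nondegenerate solution. Thus the isomorphism preserves gradings on the chain level, for any coefficients with which it is defined. The same argument applies to Taubes' isomorphism.
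\end{proof}

\section{Stable Hamiltonian structures}

To deduce Theorem~\ref{thm:shs}, we must show that the Floer homology is carried by solutions of bounded energy. We use Taubes' min-max method \cite{weinstein}, applied to the forms
\[
\omega_\theta=\omega+\theta\,d\lambda=(1+\theta f)\,\omega,
\]
which all have the same flow lines. The derivative of the min-max value in $\theta$ controls the energy. We bound it by averaging over $\theta$, as in Struwe's monotonicity argument \cite{struwe}.

\subsection{The grading and the Chern-Simons functional}

Fix a spin$^c$ structure, a nowhere zero spinor $\varphi_0$, and a connection $A_0$, with $F_{A_0}=0$ if $c_1(\bS)$ is torsion. Let $\op{gr}(\fc)$ be the spectral flow from $(A_0,T\varphi_0)$ to $\fc$, for large $T$. Thus $I_{SW}(\fc)=[\varphi_0]+\op{gr}(\fc)$ when $\fc$ is nondegenerate. Define
\[
\cs(A)=-\frac12\int_Y(A-A_0)\wedge(F_A+F_{A_0}).
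\]
The next lemma takes the place of the spectral flow estimates in \cite{weinstein,weinstein2}.

\begin{lemma}
\label{lem:cs}
For large $r$, every solution of \eqref{eqn:sw}, reducible or not, satisfies
\[
\Big|\op{gr}(\fc)-\frac{\cs(A)}{2\pi^2}\Big|+\dim\op{Ker}L_\fc\le Cr^{1/2}(1+\mc E(\fc)).
\]
The constant is uniform over compact families of $(g,\omega)$.
\end{lemma}

\begin{proof}
Work in the metric $\eps^{-2}g$. In it the Hessian becomes $\eps L_\fc$, the spinor becomes $\psi$, and $\psi$ and $F_A$ are bounded with all derivatives. Let $\Omega$ be the set where $|\psi|<\frac12$ or $C|\nabla\psi|>\frac18$, with $C$ as in \eqref{eqn:lower}. Choose a maximal $1$-separated subset of $\Omega$, with $n_\Omega$ points. Each point contributes a definite amount to $\int(|1-|\alpha|^2|+|\nabla\psi|^2)$. So Lemma~\ref{lem:apriori} gives $n_\Omega\le C\eps^{-1}(1+\mc E)$. Let $\Omega'$ be the union of the balls of radius $2$ around these points.

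{\em Step 1.\/} There is a spinor $\varphi$, equal to $\psi$ outside $\Omega'$, with $|\varphi|\ge c$ and $|\varphi|+|\nabla\varphi|\le C$. We construct it by a simple case of Donaldson's method \cite{donaldson}. Divide the balls of radius $2$ into a bounded number of families of disjoint balls, and treat the families in turn. The $\delta'$-neighborhood of a Lipschitz image of a $3$-ball in $\R^4$ has volume $O(\delta')$. So for each $\delta>0$ there is a $\delta'>0$ with the following property: by adding a cutoff function times a section of norm at most $\delta/2$, constant in a radial gauge, we can make the spinor have norm at least $\delta'$ on a given unit ball. At each stage, take $\delta$ to be the lower bound already achieved outside $\Omega$ and on the earlier unit balls.

{\em Step 2.\/} Move the spinor linearly from $\psi$ to $\varphi$ and then to $T\varphi$. Here $T$ is a constant beyond which the Hessian is invertible by \eqref{eqn:lower}. At any point of this path, let $u$ lie in the span of the eigenvectors with eigenvalue in $[-\frac14,\frac14]$. By \eqref{eqn:lower}, $\|u\|\le C\|u\|_{L^2(\Omega')}$. By \eqref{eqn:square} and \eqref{eqn:weitz}, $\|\nabla u\|\le C\|u\|$. Cover $\Omega'$ with bounded overlap by $Cn_\Omega$ balls of a small fixed radius. If $u$ has mean zero on each of these, in radial gauges, then $u=0$ by the Poincar\'e inequality. So there are at most $Cn_\Omega$ eigenvalues in $[-\frac14,\frac14]$. The path has bounded length in the operator norm, so its spectral flow is $O(n_\Omega)$, as is $\dim\op{Ker}L_\fc$.

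{\em Step 3.\/} By Lemma~\ref{lem:large}, $\op{gr}(A,T\varphi)$ is the Euler number of $\bS$ over $[0,1]\times Y$ relative to $\varphi_0$ and $\varphi$. Let $A_\varphi$ be the unitary connection on $\bS$ that makes $\varphi/|\varphi|$ parallel and equals the projection of $A$ on $\varphi^\perp$. Then $|A_\varphi-A|\le C|\nabla\varphi|$, and the curvature of $A_\varphi$ is bounded by a multiple of the curvature of $A$ plus $|\nabla\varphi|^2$. The Euler number is the integral of the second Chern form along a path of connections from $(A_0)_{\varphi_0}$ through $A_0$ and $A$ to $A_\varphi$. The first leg contributes a constant, and the second contributes $\cs(A)/2\pi^2$. Returning to the metric $g$, the third contributes at most
\[
C\int_Y|\nabla\varphi|\big(1+|F_A|+|\nabla\varphi|^2\big)\le Cn_\Omega+C\|\nabla\psi\|(1+\|F_A\|)+C\eps^{-1}\|\nabla\psi\|^2
\]
in absolute value. By Lemma~\ref{lem:apriori}, this is at most $C\eps^{-1}(1+\mc E)$.
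\end{proof}

\subsection{Levels of Floer homology classes}
\label{sec:levels}

Now let $(\lambda,\omega)$ be a nondegenerate stable Hamiltonian structure, and write $j=[\varphi_0]+k$. Let $J_s$, $s\in[0,1]$, be a path of $\omega$-compatible complex structures on $\xi=\op{Ker}\lambda$, and put $g_s=\lambda^2+\omega(\cdot,J_s\cdot)$. These metrics have the same volume form and the same $v$. Identify their spinor bundles by parallel transport in $s$, which preserves the splitting $E\oplus(E\otimes\xi)$. Describe a configuration by the pair $(B,\Psi)$, using \eqref{eqn:B}.

Take $\sigma$ to be exact. For $p=(r,\theta,s)$, the solutions of \eqref{eqn:sw} for $(g_s,\omega_\theta)$ are the critical points of
\[
\mc F_p=\cs(A)-i\int_Y(B-B_0)\wedge(r\omega+\sigma)-r\theta\,\mathsf e(B)+\frac12\int_Y\langle D_A\Psi,\Psi\rangle,
\]
where $B_0$ is fixed and $\mathsf e(B)=i\int_Y\lambda\wedge F_B$. We call $\ell_p=\mc F_p/r$ the {\em level}. The earlier estimates apply after a conformal change of $g_s$ by the factor $1+\theta f$.

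We restrict $\theta$ to an interval $[\theta_0-2\delta,\theta_0+2\delta]$ on which $|\theta f|\le\frac12$. For large $r$ there are no reducible solutions, unless $\omega=d\eta$ and $c_1(\bS)$ is torsion. In that case, $H(\theta)=\int(\eta+\theta\lambda)\wedge\omega_\theta$ satisfies $H'(0)>0$. So we can choose the interval such that $H>0$ on it if we use $\widehat{HM}$, and $H<0$ if we use $\check{HM}$. A reducible has $\cs=\frac12r^2H(\theta)+O(r)$. By Lemma~\ref{lem:cs}, it has $\op{gr}=r^2H(\theta)/4\pi^2+O(r^{3/2})$, and its kernel has dimension $O(r^{3/2})$. Up to this error, the generators of the Floer complex over it have larger $\op{gr}$ for $\widehat{HM}$, and smaller $\op{gr}$ for $\check{HM}$. So in all cases, for large $r$ only irreducibles contribute in degrees $k-1$, $k$ and $k+1$. We consider only such $r$.

We will use countably many smooth paths of parameters $p$. As in \cite[\S 3]{weinstein}, for generic $\sigma$ the irreducible solutions over each path, modulo gauge, form a transversely cut out $1$-manifold. By Sard's theorem almost every $p$ on the path is {\em regular}, meaning that its irreducible solutions are nondegenerate.

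A gauge transformation with class $x\in H^1(Y;\Z)$ has periods $x\cup c_1(\bS)$ and $x\cup[\omega]$. If the first vanishes, then the transformation preserves $\op{gr}$, and changes $\ell_p$ by a fixed multiple of the second. Let $\Lambda$ be the Novikov field over $\Z/2$ of the resulting subgroup of $\R$. For regular $p$, consider the solutions with $\op{gr}=k$, modulo the gauge transformations for which both periods vanish. Let $C_k$ consist of the formal sums of these with finitely many terms above any given level. It is a finite-dimensional vector space over $\Lambda$, with one basis element for each gauge equivalence class of solutions of grading $j$. A small generic tame perturbation defines the differential, see \cite[\S\S 22, 30]{km}; we label the perturbed critical points by the unperturbed ones. Let $H_k(p)$ be the homology, and let $d$ be its dimension. By definition, $HM^j(Y,\omega)$ is the dual of $H_k(p)$. Parameters with the same $r$ give cohomologous perturbations, so their homologies are canonically isomorphic. Independence of $r$ follows from Lemma~\ref{lem:continuation} below. We may assume $d>0$.

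The level of a chain is the largest level of its terms, and the level of a homology class is the infimum over its representatives. By Gaussian elimination, always pivoting on a term of largest level, choose a basis of the boundaries and extend it to a basis of the cycles. In such a basis, the level of a linear combination is the largest level of its summands, and the pivots are distinct. This gives a basis of $H_k(p)$ with the same property. Define the level of its exterior product to be the sum of its levels. This extends to a level function on the line $\det H_k(p)$, independent of the choices, and every nonzero element has level
\begin{equation}
\label{eqn:spectral}
\ell_p(\fc^1)+\dots+\ell_p(\fc^d)
\end{equation}
for some pairwise gauge inequivalent solutions $\fc^1,\dots,\fc^d$ with $\op{gr}=k$. An isomorphism that raises levels by at most $c$ raises levels on the determinant line by at most $dc$.

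Changing $r$ changes the cohomology class of the perturbation, so continuation maps need an energy bound. We obtain one by an argument similar to Ono's in \cite{ono}.

\begin{lemma}
\label{lem:continuation}
Let $p_0$ lie on one of the chosen paths. For regular $p,p'$ near $p_0$ there are isomorphisms $H_k(p)\to H_k(p')$ that raise levels by at most $C|p-p'|$. They are compatible with composition, and they are the canonical isomorphisms when $r=r'$. If $p_1$ is another such point, differing from $p_0$ only in $\theta$, then the canonical isomorphisms intertwine the maps sufficiently near $p_0$ with those sufficiently near $p_1$. Levels on $H_k(p)$ do not depend on the sufficiently small tame perturbation.
\end{lemma}

\begin{proof}
The maps count solutions of $\dot\fc=-\op{grad}\mc F_{p(t)}(\fc)$, with small tame perturbations, where $p(t)$ moves linearly from $p$ to $p'$ in unit time. These are Seiberg-Witten equations on $\R\times Y$. Once $\mc Z=\int\|\dot\fc\|^2dt$ is bounded in terms of the levels of the ends, the compactness and gluing theory of \cite[\S\S 24--26]{km} applies. We prove this bound.

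Let $h(\fc)=\int(A-A_0)\wedge F_{A_0}$. Then $\cs+h$ is gauge invariant and is $O(1+\|F_A\|^2)$. By the Weitzenb\"ock formula, $\|F_A\|^2+\|\nabla\Psi\|^2+\|\Psi\|_{L^4}^4\le C(1+\|\op{grad}\mc F_p\|^2)$ for $p$ in a compact set. So every configuration satisfies
\begin{equation}
\label{eqn:dp}
|\partial_p\ell_p|\le C\big(1+\|\op{grad}\mc F_p\|^2+|h|\big).
\end{equation}

We claim that $|h|\le C(1+\mc Z)$ along trajectories that start in degree $k$ or $k\pm1$. If $c_1(\bS)$ is torsion then $h=0$. Otherwise, consider the infinite cyclic cover of the space of gauge equivalence classes given by the period of $c_1(\bS)$. The solutions for $p_0$ form a compact subset of a transversely cut out $1$-manifold. If this subset contains a whole circle, then $L_\fc$ has one-dimensional kernel all along the circle. So the spectral flow around the circle, which is the period of $c_1(\bS)$, is zero. Hence the cover is trivial over the solution set for $p_0$. The preimage of that set is thus a union of translates of a compact set, at mutual $L^2$ distance at least $3\delta_1>0$.

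Outside the $\delta_1$-neighborhoods of these translates, $\|\op{grad}\mc F_p\|\ge\delta_2>0$ for $p$ near $p_0$, by compactness. So while $p(t)$ is constant, the part of the trajectory outside these neighborhoods has length at most $\mc Z/\delta_2$. The trajectory therefore passes from one neighborhood to another at most $\mc Z/\delta_1\delta_2$ times. The function $h$ is Lipschitz in $L^2$, and has bounded oscillation on each neighborhood. While $p(t)$ moves, $h$ changes by $O(1+\mc Z^{1/2})$. Finally, $h$ is bounded at the initial point, because $\op{gr}$ is. This proves the claim.

Now integrate $\frac d{dt}\ell=-r^{-1}\|\dot\fc\|^2+\dot p\cdot\partial_p\ell$ and use \eqref{eqn:dp}. For a trajectory from $\fc_-$ to $\fc_+$ we get
\begin{equation}
\label{eqn:energy}
\ell_{p'}(\fc_+)-\ell_p(\fc_-)\le-c\mc Z+C\big(|p-p'|+o(1)\big)(1+\mc Z),
\end{equation}
where $o(1)$ tends to zero with the tame perturbations. For $p,p'$ close to $p_0$, this bounds $\mc Z$. It also shows that levels rise by at most $C|p-p'|+o(1)$. When $p=p'$, a trajectory with $\fc_+\neq\fc_-$ has $\mc Z$ bounded below, because $\fc_-$ is isolated. By \eqref{eqn:energy} it lowers the level. So levels do not depend on the small perturbation, and we can drop the $o(1)$.

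The same bound holds when $p(t)$ moves during two unit time intervals and is constant in between. This gives the chain homotopies for composition, and so the maps are isomorphisms. For the intertwining we must also allow $\theta$ to move from $p_0$ to $p_1$, while $p(t)$ is constant only near $p_0$ or $p_1$. Since $|\partial_\theta\ell|=|\mathsf e|\le C(1+\|\op{grad}\mc F_p\|)$, this adds only $C(1+\mc Z^{1/2})$ to the right side of \eqref{eqn:energy}, and $\mc Z$ is still bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shs}}

The metric has to be adapted to the orbits that we find, so we need a bound on their length that does not depend on this metric. This is the purpose of the parameter $s$.

{\em Step 1.\/} We estimate the derivatives of the level at a solution with $\op{gr}=k$. We have $\partial_\theta\ell=-\mathsf e$. By \eqref{eqn:components} and the bound $|\alpha|^2\le1+C\eps^2$,
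\begin{equation}
\label{eqn:e}
c\,\mc E-C\le\mathsf e\le Cr.
\end{equation}
Since $D_A\Psi=0$ and $\sigma$ is exact, $r^2|\partial_r\ell|\le|\cs|+C(1+\|F_A\|)$. By \eqref{eqn:B}, the part of the Dirac term of $\mc F_p$ that does not involve $\beta$ is independent of $s$. So
\[
r|\partial_s\ell|\le C(1+\|F_A\|)+C\eps^{-2}\|\beta\|(1+\|\nabla\psi\|).
\]
By Lemmas~\ref{lem:apriori} and \ref{lem:cs} and by \eqref{eqn:e}, there are constants $C_0$ and $C_1$ with
\begin{equation}
\label{eqn:HJ}
|\partial_r\ell|\le C_0r^{-3/2}(\mathsf e+C_0)\quad\text{at }s=0,\qquad|\partial_s\ell|\le C_1r^{-1/2}(\mathsf e+C_1).
\end{equation}
Neither constant depends on $\sigma$, and $C_0$ depends on the path $J_s$ only through $J_0$.

{\em Step 2.\/} Fix $J_0$. Put $\theta_\pm(r)=\theta_0\pm(\delta+2C_0r^{-1/2})$, and fix a large $r_0$ with $2C_0r_0^{-1/2}\le\delta$. We use the following paths:
\begin{itemize}
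\item the segment from $(r_0,\theta_-(r_0),0)$ to $(r_0,\theta_+(r_0),0)$;
\item the two curves $r\mapsto(r,\theta_\pm(r),0)$, for $r\ge r_0$;
\item for each large integer $n$, the two segments $s\mapsto(n,\theta_\pm(n)\mp C_1n^{-1/2}s,s)$, and the segment joining their endpoints $(n,\theta'_\pm(n),1)$.
\end{itemize}
By Lemma~\ref{lem:continuation}, a nonzero element of $\det H_k$ can be transported consistently over all of these paths. Its level extends to a locally Lipschitz function $V(p)$ on each path. At regular points $V$ has the form \eqref{eqn:spectral}, and the nondegenerate solutions form countably many smooth branches. Two Lipschitz functions have the same derivative at almost every point where they agree. So at almost every point of each path, the derivative of $V$ is $\sum_i\partial_p\ell(\fc^i)\cdot\dot p$, with $\fc^i$ as in \eqref{eqn:spectral}.

By \eqref{eqn:HJ}, $V-dC_0\theta$ is nondecreasing along the curve $\theta_+$ and nonincreasing along the curve $\theta_-$. On the first segment, $|\partial_\theta V|\le Cdr_0$ by \eqref{eqn:e}. Hence
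\begin{equation}
\label{eqn:Cstar}
V(r,\theta_-(r),0)-V(r,\theta_+(r),0)\le C_*\qquad\text{for all }r\ge r_0,
\end{equation}
where $C_*$ is independent of $\sigma$ and of the $J_s$ with $s>0$.

{\em Step 3.\/} Only finitely many closed orbits have $\int_\gamma\lambda\le C_*/4\pi\delta$. Choose $J_1$ so that $g_1$ is adapted to all of them. Then choose the path $J_s$, and finally a generic $\sigma$. By \eqref{eqn:HJ}, $V-dC_1\theta$ is nondecreasing along the segment that starts at $\theta_+(n)$, and nonincreasing along the one that starts at $\theta_-(n)$. Along these segments $\theta$ changes by $o(1)$. So \eqref{eqn:Cstar} gives
\[
\int_{\theta'_-(n)}^{\theta'_+(n)}\sum_{i=1}^d\mathsf e(\fc^i)\,d\theta=V(n,\theta_-'(n),1)-V(n,\theta_+'(n),1)\le C_*+o(1).
\]
The integrand is bounded below, and $\theta'_\pm(n)\to\theta_0\pm\delta$. By Fatou's lemma, there are a fixed $\theta$, a sequence $r_n\to\infty$, and pairwise gauge inequivalent solutions $\fc_n^1,\dots,\fc_n^d$ for $(g_1,\omega_\theta)$, all of grading $j$, with
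\begin{equation}
\label{eqn:final}
\lim_{n\to\infty}\sum_{i=1}^d\mathsf e(\fc_n^i)\le\frac{C_*}{2\delta}.
\end{equation}
By \eqref{eqn:e}, their energies are bounded. By Lemma~\ref{lem:concentration}(a), we may assume that $\fc_n^i$ converges to an orbit set $\Theta^i$.

{\em Step 4.\/} We claim that $\mathsf e(\fc^i_n)\to2\pi\int_{\Theta^i}\lambda$. Write $\eps\Psi=(\alpha,\beta)$ in the metric $g_1$, so that $|\alpha|^2\to1+\theta f\ge\frac12$ away from the orbits. Let $\chi$ be a smooth function with $\chi(x)=1/x$ for $x\ge\frac14$, and put
\[
\hat B=B-i\chi(|\alpha|^2)\op{Im}(\bar\alpha\nabla\alpha).
\]
This connection makes $\alpha/|\alpha|$ parallel wherever $|\alpha|\ge\frac12$. Its curvature is $O(\eps^{-2})$, and by Lemma~\ref{lem:concentration}(b) it is supported within $O(\eps)$ of the orbits. The flux of the closed form $iF_{\hat B}$ through a transverse disk is $2\pi$ times the multiplicity. So $\mathsf e(\hat B)\to2\pi\int_{\Theta^i}\lambda$. Since $d\lambda=f\omega$,
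\[
\mathsf e(B)-\mathsf e(\hat B)=-\int_Yf\,\chi(|\alpha|^2)\op{Im}(\bar\alpha\nabla_v\alpha).
\]
As $\nabla_v\alpha$ is bounded, replacing $\chi(|\alpha|^2)$ by $(1+\theta f)^{-1}$ changes this by $o(1)$. The Dirac equation expresses $\nabla_v\alpha$ as a first order operator applied to $\beta$. Integrating by parts bounds the resulting integral by $C\|\beta\|(1+\|\nabla\alpha\|)$, which tends to zero by Lemma~\ref{lem:apriori}. This proves the claim.

By \eqref{eqn:final}, every orbit in every $\Theta^i$ has $\int_\gamma\lambda\le C_*/4\pi\delta$, so $g_1$ is adapted to it. Theorem~\ref{thm:main} now shows that the orbit sets $\Theta^1,\dots,\Theta^d$ are admissible, have grading $j$, and are distinct. This proves Theorem~\ref{thm:shs}. \qed

\end{document}
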